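\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
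\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\title[Nonaffine urn models]{Multicolour nonaffine urn models with multiple drawings: moments and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urn model, multiple drawings, moments, asymptotic expansion, Pollicott--Ruelle resonance}
\subjclass[2020]{60C05, 60F05, 37C30, 62L20}

\begin{document}
\begin{abstract}
We study irreducible urn schemes on any number of colours, in which $m\ge1$ balls are sampled at each step, with or without replacement. Neither balance nor affinity is assumed. For affine schemes the growth of the moments is governed by the eigenvalues of a matrix. We show that this role passes to the Pollicott--Ruelle resonances of the mean-field flow whenever that flow is hyperbolic, which allows several equilibria, limit cycles and chaotic attractors. The Dirichlet series of every moment is meromorphic in the plane, and up to integer shifts the poles that occur are exactly the resonances. If the flow is gradient-like, all moments have complete asymptotic expansions with explicit exponents. Every equilibrium contributes, including those to which the urn never converges. We deduce a criterion for convergence in distribution, and we find the critical order beyond which the moments in the central limit theorem diverge.
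\end{abstract}
\maketitle

\section{Introduction}
A P\'olya urn is the basic model of a population whose composition steers its own growth. It appears in the analysis of algorithms, in adaptive clinical trials and in the study of networks. In the classical scheme one ball is drawn at a time, and a matrix prescribes the balls to be added. The eigenvalues of this matrix govern the asymptotics. They decide whether the fluctuations are Gaussian~\cite{Janson}, and for balanced schemes they give the powers of $n$ in the moments~\cite{Pouyanne}. In the balanced Gaussian case all moments converge~\cite{JP}; see~\cite{Desmarais} for urns balanced in expectation.

\subsection{Urn models with multiple drawings}
If the addition depends on a sample of $m\ge2$ balls, the expected increment is nonlinear in the composition. Each moment then depends on higher ones, and there is no matrix to diagonalize. Kuba and Mahmoud~\cite{KM} characterized the two-colour balanced \emph{affine} schemes, for which this difficulty disappears, and determined their mean, variance and Gaussian limit laws. They left open the precise asymptotics of the expected value already for a quadratic increment~\cite[Section~5.2]{KM}. The affine theory was developed further in~\cite{KS} and extended to more colours in~\cite{Kuba,SKBM}.

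Outside the affine class, Lasmar, Mailler and Selmi~\cite{LMS} used stochastic approximation to obtain limit laws at a stable equilibrium, and Mailler and Steiner~\cite{MS} gave a sufficient condition for convergence. These results do not determine the moments. The expectation, the variance and moment convergence are listed as open in~\cite{Kuba}. For two-colour nonlinear urns, power laws attached to fixed points are discussed in~\cite{Franchini,MH}.

We identify the object that replaces the eigenvalues. It is the set of Pollicott--Ruelle resonances~\cite{Pollicott,Ruelle} of the mean-field differential equation, that is, the poles of the Laplace transforms of its correlation functions. For urns with a hyperbolic mean field, Theorem~\ref{ThmMain} shows that the resonances, shifted by integers, account for all exponents of the moments, and that each resonance shows up. If the only recurrent orbits are equilibria, Theorem~\ref{ThmExp} gives complete expansions with explicit exponents. This covers every nontriangular quadratic scheme in the sense of~\cite{KM}. The exponents depend on the global dynamics. For instance, a saddle that the urn avoids almost surely can make the variance superlinear, although a central limit theorem holds at scale $\sqrt n$ (Theorem~\ref{ThmMom}).

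The resonances of the deterministic flow are well understood. Meddane~\cite{Meddane} proved meromorphic continuation for transversal Axiom~A flows on closed manifolds, and Dang and Rivi\`ere~\cite{DR} computed the resonances of Morse--Smale gradient flows. We prove the versions that we need, using the anisotropic norms of~\cite{BT,FRS,FS} and a time average as in~\cite{BGHW}. Stability of resonances under a small constant diffusion is due to Dyatlov and Zworski~\cite{DZ}. Our contribution is the passage from the flow to the urn. The law of the urn is atomic and its noise is not small at early times. Moreover, each power of $1/n$ gained in the forward equation costs two derivatives, while the diffusive scale $n^{-1/2}$ pays for exactly that many. Lemma~\ref{LemFourier} breaks this tie: in the directions that matter, the law is smooth on a strictly larger scale.

\subsection{Plan of the paper and notation}
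Section~\ref{SecPre} describes the model. Section~\ref{SecHyp} states and proves the two theorems on exponents, and Section~\ref{SecLim} derives limit theorems from them.

A sequence is \emph{negligible} if it is $O(n^{-M})$ for every $M$. The positive constants $c,C$ may change from line to line. We write $\Delta$ for the forward difference, $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\|\cdot\|_u$ for the norm of the Sobolev space $H^u(\R^d)$. By $\Psi^j$ we denote the pseudodifferential operators of order $j$ with compactly supported kernel, by $\WF'(B)$ the microsupport of such an operator, and by $\WF(v)$ the wave front set of a distribution. We use only the basic calculus of these objects~\cite[Chapters~8 and~18]{Hormander}.

\section{Preliminaries}\label{SecPre}
\subsection{Sampling schemes}
Let $U_n\in\N_0^r$ count the balls of each of $r$ colours after $n$ draws. We write $\tau(x)$ for the sum of the coordinates of $x\in\R^r$. The initial composition $U_0$ is deterministic, with $\tau(U_0)\ge m$. A sample is a vector $k\in\N_0^r$ with $\tau(k)=m$. From the composition $U$ it is drawn with probability
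\[
\prod_{i=1}^r\binom{U_i}{k_i}\Big/\binom{\tau(U)}{m}\quad(\text{model }\mathcal M),
\qquad
\pi_k(U)=\binom{m}{k_1,\dots,k_r}\frac{U^k}{\tau(U)^m}\quad(\text{model }\mathcal R).
\]
The sample is returned, and the row $a_k\in\Z^r$ of the replacement matrix is added. We make three assumptions throughout.
\begin{itemize}
\item \emph{Growth:} $\tau(a_k)\ge1$ for all $k$.
\item \emph{Tenability:} $a_{k,i}\ge-k_i$ in model $\mathcal M$, and $a_{k,i}\ge-\min(k_i,1)$ in model $\mathcal R$.
\item \emph{Irreducibility:} for each nonempty proper set $I$ of colours, some sample with colours in $I$ adds a ball whose colour is not in $I$.
\end{itemize}
For two colours, irreducible means nontriangular in the sense of~\cite{KM}. We exclude the deterministic case in which all rows are equal.

\subsection{Stochastic recurrence and mean field}
Put $X_n=(U_n-U_0)/n\in\conv\{a_k\}$. We identify the affine hull of the rows with $\R^d$, in such a way that one row is the origin and the rows generate the lattice $\Z^d$. Then $X_n\in\Z^d/n$, and
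\begin{equation}\label{EqRec}
X_{n+1}=X_n+\frac{a_k-X_n}{n+1}\qquad\text{with probability }\pi_k(X_n,1/n).
\end{equation}
In both models $\pi_k(x,h)$ is smooth for $x$ near $\conv\{a_k\}$ and small $h$, and $\pi_k(x,0)=\pi_k(x)$. By Taylor's formula, $\Delta$ turns a sequence $n^{-j}\E[f_1(X_n,1/n)]$ with $f_1$ smooth into a sequence $n^{-j-1}\E[f_2(X_n,1/n)]$ with $f_2$ smooth. Hence, for smooth $f$,
\begin{equation}\label{EqDiff}
\Delta^j\,\E[f(U_n/n)]=O(n^{-j}),\qquad j\ge0.
\end{equation}

Let $\cP$ be the polytope of those points of $\conv\{a_k\}$ whose $r$ colour coordinates are nonnegative. The \emph{mean field} of the urn is
\[
V(x)=F(x)-x,\qquad F(x)=\sum_k\pi_k(x)\,a_k .
\]
We denote its flow by $\varphi_t$ and its global attractor by $\Gamma=\bigcap_{t\ge0}\varphi_t(\cP)$. We also fix a closed ball $\BB$, centred at the origin, that contains all rows in its interior.

\begin{lemma}\label{LemRed}
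\textup{(a)} The polytope $\cP$ is forward invariant, $\Gamma\subset\inte\cP$, and all colour coordinates are positive on $\Gamma$.

\textup{(b)} For each neighbourhood $G$ of $\Gamma$ we have $\P(X_n\notin G)=O(e^{-cn})$. If the chain is restarted at time $N$ sufficiently near $\Gamma$, this holds uniformly in the starting point and in $N\le n$.

\textup{(c)} There are smooth functions $p_k\ge c$ on $\R^d\times[0,1]$, with sum one and bounded derivatives, that agree with $\pi_k$ near $\Gamma\times\{0\}$ and have the following property. The bounded complete orbits of the field $\sum_kp_k(x,0)a_k-x$ are exactly those in $\Gamma$.
\end{lemma}
\begin{proof}
(a) For $x\in\cP$ we have $F(x)\in\conv\{a_k\}$, and tenability gives $V_i(x)\ge-Cx_i$ for each colour~$i$. So $\cP$ is forward invariant. If $x\in\Gamma$ and $x_i=0$, the same inequality forces the $i$th coordinate to vanish along the backward orbit, whence $V_i(x)=0$. For the set $I$ of colours present in $x$, this contradicts irreducibility. Thus all $\pi_k$ are positive on $\Gamma$, and $x=\int_{-\infty}^0e^tF(\varphi_tx)\,dt$ is interior to $\conv\{a_k\}$.

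(b) Choose $t_0$ with $\varphi_t(\cP)\subset\inte G$ for $t\ge t_0$. We have $\dist(X_n,\cP)\to0$ deterministically. By the inequalities of Azuma and Gronwall, the chain follows an orbit in $\cP$ to any fixed precision between the times $e^{-t_0}n$ and $n$, except with probability $O(e^{-cn})$. For a restart at a time $N\ge e^{-t_0}n$ we argue in the same way from time $N$, using a forward invariant compact neighbourhood of $\Gamma$ inside $\inte G$.

(c) Let $\varpi$ be the nearest point projection onto $\cP$. Along the Lipschitz field $F(\varpi x)-x=V(\varpi x)-(x-\varpi x)$, the distance to $\cP$ decays at least like $e^{-t}$. So this field carries $\BB$, in a fixed time, into the interior of a small forward invariant compact neighbourhood $G_0$ of $\Gamma$. Choose smooth positive probabilities $p_k(x,0)$ that equal $\pi_k(x)$ on $G_0$, are uniformly close to $\pi_k(\varpi x)$ on $\BB$, and are constant far away. The new field still carries $\BB$ into $G_0$, and all its bounded complete orbits lie in $\BB$. Finally add $\pi_k(x,h)-\pi_k(x)$, cut off near $\Gamma\times\{0\}$.
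\end{proof}

In the proofs, $V$ and $\varphi_t$ stand for the field in (c) and its flow. The balls $\BB$ and $2\BB$ are mapped into their interiors. We consider two ways of starting the chain at a time $N\ge2$. In a \emph{fixed start}, $N$ and the law $\mu_N$ of $X_N$ are fixed. In a \emph{spread start}, $N$ is large and
\[
\mu_N=N^{-d}\sum_{y\in\Z^d/N}\rho(y)\,\delta_y,
\]
where $\rho$ is a fixed smooth function supported near $\Gamma$. For spread starts, all constants will be independent of $N$. In both cases $\mu_n$ denotes the resulting measure at time $n\ge N$. By Lemma~\ref{LemRed},
\begin{equation}\label{EqFwd}
\langle\mu_{n+1},f\rangle=\langle\mu_n,P_nf\rangle+O(e^{-cn}\|f\|_\infty),\qquad
P_nf(x)=\sum_kp_k\Bigl(x,\frac1n\Bigr)f\Bigl(x+\frac{a_k-x}{n+1}\Bigr).
\end{equation}

\section{Hyperbolic urns}\label{SecHyp}
\subsection{The exponents of the moments}
The flow moves a point and a frequency according to
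\[
x_t=\varphi_t(x),\qquad \xi_t=\bigl(D\varphi_t(x)^{\mathsf T}\bigr)^{-1}\xi ,
\]
and it preserves $\eta=\xi\cdot V(x)$. We call the urn \emph{hyperbolic} if
\begin{equation}\label{EqH}
x\in\Gamma,\quad\eta=0,\quad\sup_{t\in\R}|\xi_t|<\infty\qquad\Longrightarrow\qquad\xi=0 .
\end{equation}
Conditions of this kind go back to~\cite{Mane,SS}. We call the urn \emph{gradient-like} if $V$ has finitely many zeros, all hyperbolic, if every orbit in $\Gamma$ tends to a zero in each time direction, and if stable and unstable manifolds intersect transversally.

\begin{prop}\label{PropH}
If the mean field satisfies Axiom A and strong transversality, the urn is hyperbolic. A gradient-like urn satisfies~\eqref{EqH} even without the condition $\eta=0$.
\end{prop}
\begin{proof}
The product $\xi_t\cdot D\varphi_t(x)v$ is constant. So a frequency with a bounded orbit annihilates every vector $v$ that is contracted to zero in one of the two time directions. Transversality says that these vectors and $V(x)$ span $\R^d$. In the gradient-like case $V(x)$ is itself contracted.
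\end{proof}

Axiom~A with strong transversality is the classical characterization of structurally stable flows; see the account in~\cite{Meddane}. For a hyperbolic urn, smooth $f$, and $g\in C_c^\infty(\inte\cP)$, the function
\begin{equation}\label{EqLap}
z\longmapsto\int_0^\infty e^{-zt}\int g(x)f(\varphi_tx)\,dx\,dt
\end{equation}
continues meromorphically to $\mathbb C$ (Proposition~\ref{PropR}). The poles that occur, for some $f$ and $g$, are the \emph{resonances}. They form a locally finite set $\Res\subset\{\re z\le0\}$. We attach to the urn the Dirichlet series
\[
D_f(z)=\sum_{n\ge1}\frac{\E[f(U_n/n)]}{n^{z+1}},\qquad f\in C^\infty(\R^r).
\]
Monomials $f$ give the mixed moments. A term $n^\lambda\log^jn$ in $\E[f(U_n/n)]$ corresponds to a pole of order $j+1$ at $\lambda$.

\begin{theorem}\label{ThmMain}
For a hyperbolic urn, under either sampling scheme, the following holds.

\textup{(a)} For every $U_0$ and every smooth $f$, the series $D_f$ continues meromorphically to $\mathbb C$, and its poles lie in $\Res-\N_0$.

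\textup{(b)} For every $\lambda\in\Res$ there are an initial composition, a monomial $f$ and a $j\in\N_0$ such that $\lambda+j$ is a pole of $D_f$.
\end{theorem}

For a zero $\theta$ of $V$, let $\Lambda_1,\dots,\Lambda_d$ be the eigenvalues of $DF(\theta)$. We call them the \emph{indices} of $\theta$, since they generalize the urn index of~\cite{KM}. Put
\[
\cE(\theta)=\Bigl\{-\sum_{\re\Lambda_i<1}\alpha_i(1-\Lambda_i)-\sum_{\re\Lambda_i>1}(\alpha_i+1)(\Lambda_i-1)\ :\ \alpha\in\N_0^d\Bigr\}.
\]

\begin{theorem}\label{ThmExp}
For a gradient-like urn, $\Res$ is the union of the sets $\cE(\theta)$ over all zeros of $V$. For every $U_0$ and every smooth $f$ there are polynomials $Q_\lambda$ such that, for all $\beta>0$,
\[
\E[f(U_n/n)]=\sum_{\substack{\lambda\in\Res-\N_0\\ \re\lambda\ge-\beta}}n^\lambda\,Q_\lambda(\log n)+o(n^{-\beta}).
\]
\end{theorem}

\begin{example}
Take two colours and balance $\sigma$, and let $W_n$ count the white balls. Write $\sigma F_1(x)$ for the mean number of white balls added when their proportion is $x$. Irreducibility says that $F_1(0)>0$ and $F_1(1)<1$. The urn is gradient-like as soon as the roots of $F_1(x)-x$ in $[0,1]$ are simple. If $F_1$ is affine or quadratic, there is exactly one root $\theta$, and it is simple, with $\Lambda=F_1'(\theta)<1$. So every such urn satisfies
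\[
\E[W_n^p]\sim\sum_{\alpha,j\ge0}n^{p-\alpha(1-\Lambda)-j}\,Q_{p,\alpha,j}(\log n),\qquad p\in\N .
\]
This gives the form of the expansions sought in~\cite[Section~5.2]{KM}.
\end{example}

\begin{example}\label{ExMaj}
With two colours, draw three balls, and add $15$ balls of the majority colour and one of the other. Then $F_1(x)=(1+42x^2-28x^3)/16$. The two sinks $(1\pm\sqrt{5/7})/2$ have index $3/8$, and the source $1/2$ has index $21/16$. Hence $\Res=-\frac5{16}\N_0$. The largest nonzero resonance comes from the source.
\end{example}

\begin{example}\label{ExBern}
Let $V_0$ be a smooth field on $\R^d$ that equals $-x$ outside a ball. Shrink the picture and centre it at the barycentre of the $d$-simplex. Then $x+V_0(x)$ maps the simplex into its interior. Its Bernstein polynomials converge in $C^1$. After their coefficients are approximated by multiples of $1/\sigma$, they are the normalized mean increments of balanced irreducible urns with $d+1$ colours. So every structurally stable $V_0$ occurs, up to orbit equivalence and an arbitrarily small change of the indices. This includes limit cycles and chaotic attractors.
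\end{example}

For the rest of the paper the urn is hyperbolic. \emph{If it is gradient-like, we redefine $\eta$ to be identically zero}, as Proposition~\ref{PropH} allows.

\subsection{Growth of frequencies}
The flow makes smooth densities singular along the invariant cone
\[
\cN=\bigl\{(x,\xi):\ x\in\Gamma,\ \xi\ne0,\ \eta=0,\ \sup\nolimits_{t\le0}|\xi_t|<\infty\bigr\}.
\]
All cones are subsets of $\{\xi\neq0\}$.

\begin{lemma}\label{LemGeo}
The cone $\cN$ is closed. There are $c>0$ and an open cone $\cZ\supset\cN$ such that the following holds for $x\in2\BB$ and $t\ge0$.

\textup{(a)} If $(x,\xi)\in\cZ$, then $|\xi_t|\ge ce^{ct}|\xi|$.

\textup{(b)} If $\cY$ is a closed cone disjoint from $\cN$ and $(x_t,\xi_t)\in\cY$, then $|\xi_t|\le C_\cY(e^{-ct}|\xi|+|\eta|)$. In particular $|\xi_t|\le C'_\cY|\xi|$.

Consequently, for large $t$, no such orbit leads from $\cZ$ to $\cY$ in time $t$.
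\end{lemma}
\begin{proof}
There is a $T_0$ such that $|\xi|\le\frac12\max_{|t|\le T_0}|\xi_t|+T_0|\eta|$ whenever $x_t\in2\BB$ for $|t|\le T_0$. Otherwise we normalize $|\xi|=1$ and let $T_0\to\infty$, and a limit point violates~\eqref{EqH}. Put $e^{cT_0}=3/2$. We claim that every orbit segment over $2\BB$ satisfies
\begin{equation}\label{EqConv}
|\xi_t|\le C_0\bigl(e^{-c(t-a)}|\xi_a|+e^{-c(b-t)}|\xi_b|+|\eta|\bigr),\qquad a\le t\le b .
\end{equation}
Let $M$ be the maximum over $t$ of the ratio of $|\xi_t|$ to the bracket. If it is attained within $T_0$ of an endpoint, Gronwall's inequality bounds $M$. Otherwise $M\le\frac34M+T_0$. This proves the claim.

Letting $a\to-\infty$ shows that $|\xi_t|\le C_0e^{-c(b-t)}|\xi_b|$ on $\cN$ for $t\le b$. Hence $\cN$ is closed, and for large $T_1$ it is contained in
\[
\cZ=\{|\xi_{T_1}|>3C_0|\xi|,\ |\eta|<|\xi|\}.
\]
On $\cZ$, inequality~\eqref{EqConv} for the times $0\le T_1\le t$ gives $|\xi|\le e^{-c(t-T_1)}|\xi_t|$. This proves (a).

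For each point of $\cY$ over $2\BB$, one of three things happens: $\eta\ne0$, or the backward orbit leaves $2\BB$, or at some negative time the frequency is more than $2C_0$ times as long. These conditions are open. By compactness, one of them holds with a uniform lower bound on $|\eta|/|\xi|$ or within a uniform time $T_2$. Apply this to $(x_t,\xi_t)$. For $t\le T_2$, and in the first case, (b) is clear. For $t>T_2$ the second case is impossible. In the third, \eqref{EqConv} on $[0,t]$ gives $2|\xi_t|\le e^{-c(t-T_2)}|\xi|+|\xi_t|+|\eta|$.
\end{proof}

\subsection{The resolvent of the mean field}
Let $S_t$ be the push-forward of distributions by $\varphi_t$. Its generator is $Lv=-\operatorname{div}(Vv)$. For large $\re z$ put $R(z)=\int_0^\infty e^{-zt}S_t\,dt$, so that
\begin{equation}\label{EqShift}
R(z)=\int_0^te^{-zt'}S_{t'}\,dt'+e^{-zt}S_tR(z),\qquad S_tR(z)=R(z)S_t .
\end{equation}
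Let $\cX^{u,s}$ be the Fr\'echet space of those $v\in H^{-s}$, supported in $\BB$, for which $Bv\in H^u$ whenever $B\in\Psi^0$ and $\WF'(B)\cap\cN=\emptyset$. A differential operator of order $j$ maps $\cX^{u,s}$ continuously to $\cX^{u-j,s+j}$. Since $\cN$ is invariant, $S_t$ is continuous on $\cX^{u,s}$, locally uniformly in $t\ge0$.

For an open set $\cO$, let $\Res(\cO)$ be the set of poles of the functions $\langle R(z)g,f\rangle$ with $g\in C_c^\infty(\inte\BB)$ and $f\in C_c^\infty(\cO)$. By~\eqref{EqShift}, replacing $g$ by $S_tg$ does not change the poles. So it suffices to take $g$ supported near $\Gamma$, and $\Res(\R^d)=\Res$.

We call the urn \emph{$\beta$-regular} if two conditions hold. There are only finitely many resonances in $\re z>-\beta$. In each closed vertical strip of this half-plane, $R(z)$ grows at most polynomially on $\cX^{u,s}$ as $|\im z|\to\infty$, for all large $u,s$.

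We say that the mean field \emph{mixes at rate $\beta$} if there are a bilinear form $\mathfrak m$ and an integer $j$ such that
\[
\Bigl|\int g\,(f\circ\varphi_t)\,dx-\mathfrak m(g,f)\Bigr|\le Ce^{-\beta t}\|g\|_{C^j}\|f\|_{C^j},\qquad t\ge0,
\]
for all $f,g$ as in~\eqref{EqLap}.

\begin{prop}\label{PropR}
For each $\beta>0$ there is a $u_0$ such that, for $u,s\ge u_0$, the family $R(z)$ continues meromorphically to $\re z>-\beta$ as continuous operators on $\cX^{u,s}$. The poles of $v\mapsto R(z)v|_\cO$ in this half-plane are the points of $\Res(\cO)$ in it. If the urn is gradient-like, or if its mean field mixes at rate $\beta$, then it is $\beta$-regular.
\end{prop}
\begin{proof}
\emph{The space.} Choose $B_0,B\in\Psi^0$ over $2\BB$, with homogeneous principal symbols in $[0,1]$, such that $\WF'(B_0)\subset\cZ$, the cone $\cY=\WF'(B)$ misses $\cN$, and $B_0+B$ is the identity on distributions supported in $\BB$. Let $\cH\supset\cX^{u,s}$ be the Banach space of such distributions with
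\[
\|v\|=\|v\|_{-s}+\|Bv\|_u<\infty .
\]
It embeds compactly into $H^{-s-1}$, whose norm we abbreviate as $\|\cdot\|_w$.

By Lemma~\ref{LemGeo} we can fix $T$, independent of $u$ and $s$, with three properties for $t\ge T$: we have $|\xi_t|\ge2|\xi|$ on $\WF'(B_0)$, the operator $BS_tB_0$ is smoothing, and $C_\cY e^{-ct}\le1/4$. In particular $S_t$ is bounded on $\cH$ for $t\ge T$. Take a smooth probability density $\vartheta$ with support in $(T,T+1)$, and put
\[
A(z)=\int\vartheta(t)e^{-zt}S_t\,dt,\qquad I(z)=\int_0^\infty\Bigl(\int_t^\infty\vartheta\Bigr)e^{-zt}S_t\,dt .
\]
For large $\re z$ we have $(1-A)R=R(1-A)=I$.

\emph{The main inequality.} We show that, for $u,s$ large, there is a $j$ with
\begin{equation}\label{EqLY}
\|A(z)v\|\le\tfrac18\|v\|+C\langle z\rangle^j\|v\|_w,\qquad\re z>-\beta .
\end{equation}
If $Q\in\Psi^0$ has principal symbol $q$, then $(S_tQ)^*\langle D\rangle^{2a}S_tQ$ has principal symbol $|q|^2|\det D\varphi_t|^{-1}|\xi_t|^{2a}$. Suppose that $|q|(|\xi_t|/|\xi|)^a\le b$ with $b>0$. G\aa rding's inequality and interpolation then give
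\begin{equation}\label{EqGar}
\|S_tQv\|_a\le C_Tb\,\|v\|_a+C\|v\|_w,\qquad T\le t\le T+1,
\end{equation}
where $C_T$ depends only on the Jacobian of the flow.

Apply this with $Q=B_0$, $a=-s$ and $b=2^{-s}$. By interpolation, $\|S_tBv\|_{-s}$ is at most an arbitrarily small multiple of $\|Bv\|_u$ plus $C\|v\|_w$. Therefore $\|S_tv\|_{-s}\le C_T2^{-s}\|v\|+C\|v\|_w$.

Next split $B=B_1+B_2$ by a microlocal partition of unity, so that $C_\cY|\eta|\le|\xi|/2$ on $\WF'(B_1)$ and $\eta\ne0$ on $\WF'(B_2)$. By Lemma~\ref{LemGeo}(b), orbits from $2\BB$ that end in $\WF'(B_1)$ satisfy $|\xi_t|\le|\xi|/2$. Up to a smoothing term, $B_1S_tv=S_t(S_{-t}B_1S_t)Bv$. So~\eqref{EqGar} gives $\|B_1S_tv\|_u\le C_T2^{-u}\|v\|+C\|v\|_w$.

Finally, $L$ is elliptic on $\WF'(B_2)$, and $L^jA(z)=\int(-\partial_t)^j(\vartheta e^{-zt})\,S_t\,dt$. For $j\ge u+s+1$ this gives $\|B_2A(z)v\|_u\le C\langle z\rangle^j\|v\|_w$. Thus~\eqref{EqLY} holds once $C_Te^{\beta(T+1)}(2^{-s}+2^{-u})\le1/8$. In the gradient-like case we take $B_2=0$ and $j=0$.

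\emph{Continuation.} By~\eqref{EqLY} and the compact embedding, $1-aA(z)$ is semi-Fredholm on $\cH$ for $0\le a\le1$. So $1-A(z)$ is Fredholm of index zero. It is invertible for large $\re z$, and the analytic Fredholm theorem shows that $R=(1-A)^{-1}I$ is meromorphic from $\cX^{u,s}$ to $\cH$. Let $B'\in\Psi^0$ have microsupport disjoint from $\cN$. For large $t$ the operator $B'S_tB_0$ is smoothing, so $B'S_t$ maps $\cH$ to $H^u$. By~\eqref{EqShift}, $R$ is meromorphic with values in $\cX^{u,s}$.

For $v\in\cX^{u,s}$, the mollifications of $S_1v$ lie in $C_c^\infty(\inte\BB)$ and converge in $\cX^{u-1,s+1}$. After increasing $u_0$ by one, this and~\eqref{EqShift} prove the assertion on the poles.

\emph{Regularity.} Suppose that an operator $A_0$ on $\cH$ satisfies
\begin{equation}\label{EqTwo}
\|A_0v\|\le\tfrac12\|v\|+b\|v\|_w,\qquad\|A_0v\|_w\le\tfrac1{8b}\|v\| .
\end{equation}
Then its norm with respect to $\|v\|+2b\|v\|_w$ is at most $3/4$, so $\|(1-A_0)^{-1}\|\le4(1+2b)$. An integration by parts gives $\|A(z)v\|_w\le C\|v\|/|z|$. In the gradient-like case, $A_0=A(z)$ therefore satisfies~\eqref{EqTwo} with a constant $b$ for large $|z|$. As $\beta$ is arbitrary, regularity follows.

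In the mixing case, $0$ is the only resonance in $\re z>-\beta$. For some $M$ we have $\|R(z)g\|_{-M}\le C\|g\|_M$ for smooth $g$ and $|z|\ge1$ in each closed strip. Let $\Pi_\delta$ be mollification at scale $\delta$, and put $A_0=(1-\Pi_\delta)A$. The commutators $[B,\Pi_\delta]$ are bounded in $\Psi^{-1}$ with microsupport in $\cY$. Hence $\|[B,\Pi_\delta]Av\|_u\le C(\|Bv\|_{u-1}+\|v\|_w)$. Also $\|A_0v\|_w\le C\delta\|v\|$. Thus~\eqref{EqLY} implies~\eqref{EqTwo} with $b=C\langle z\rangle^j$ and $\delta=c/b$. The identity
\[
R=(I+R\,\Pi_\delta A)(1-A_0)^{-1}
\]
now bounds $R$ polynomially from $\cX^{u,s}$ to $H^{-M}$. From $R=I+AR$, inequality~\eqref{EqLY}, and interpolation of $\|\cdot\|_w$ between $H^{-s}$ and $H^{-M}$, we get a polynomial bound into $\cH$. By~\eqref{EqShift} we get one into $\cX^{u,s}$.
\end{proof}

\subsection{Smoothness of the law}
Fix $K\ge1$ with $K\ge\|DV\|_\infty$ and $K\ge d\operatorname{diam}(\BB)\bigl(1+\sum_k\|\nabla p_k\|_\infty\bigr)$. Put
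\[
\varepsilon=\frac1{20(3K+4)},\qquad\Omega_n=n^{1/2+\varepsilon}.
\]
The next lemma is the central estimate. A frequency outside $\cN$ does not shrink when we follow it backwards in time. It is therefore damped by the stronger noise of earlier draws.

\begin{lemma}\label{LemFourier}
Let $g\in C_c^\infty(\R^d)$. Then $\langle\mu_n,ge^{i\xi\cdot x}\rangle$ is negligible, uniformly in each of the ranges

\textup{(i)} $\Omega_n/2\le|\xi|\le3\Omega_n$;

\textup{(ii)} $n^{1/2-\varepsilon}\le|\xi|\le3\Omega_n$, with $\xi$ in a closed cone $\Xi$ such that $\supp g\times\Xi$ misses $\cN$.
\end{lemma}
\begin{proof}
Put $\ell_0=\lceil n^{1-3\varepsilon}\rceil$ and $\kappa=n^{1/20}=n^{(3K+4)\varepsilon}$. For $\ell_0\le\ell\le n$ let $\psi_\ell=\varphi_{\log(n/\ell)}$ and $\Phi_\ell=\xi\cdot\psi_\ell$. Gronwall's inequality gives $|D^j\psi_\ell|\le C_jn^{3K\varepsilon j}$ for $j\ge1$. Define amplitudes $g_\ell$ on $\BB$ by
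\[
P_\ell\cdots P_{n-1}\bigl(ge^{i\xi\cdot x}\bigr)=g_\ell\,e^{i\Phi_\ell}.
\]
With $\delta_k=(a_k-x)/(\ell+1)$ and $p_k=p_k(x,1/\ell)$, they satisfy
\begin{equation}\label{EqAmp}
g_\ell(x)=\sum_kq_k(x)\,g_{\ell+1}(x+\delta_k),\qquad q_k=p_ke^{i\omega_k},\quad\omega_k=\Phi_{\ell+1}(x+\delta_k)-\Phi_\ell(x).
\end{equation}
We write $q=\sum_kq_k$ and $[g]_j=\max_{|\alpha|=j}\sup_\BB|\partial^\alpha g|$.

\emph{One step.} Let $x+\delta_*=\varphi_{\log(1+1/\ell)}(x)$, so that $\Phi_\ell(x)=\Phi_{\ell+1}(x+\delta_*)$. Taylor's formula gives
\begin{equation}\label{EqPhase}
\omega_k=\nabla\Phi_{\ell+1}(x+\delta_*)\cdot(\delta_k-\delta_*)+e_k,\qquad|D^je_k|\le C_jn^{-3/2}\kappa^{j+2}.
\end{equation}
In particular $|D^j\omega_k|\le C_jn^{-1/2}\kappa^{j+1}$. Since $\sum_kp_k\delta_k-\delta_*=O(\ell^{-2})$ with all derivatives, $\sum_kp_k\omega_k$ obeys the same bounds as $e_k$. Expanding the exponential, we obtain for $j\ge0$
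\begin{equation}\label{Eqq}
|D^j(q_k-p_k)|\le C_jn^{-1/2}\kappa^{j+1},\qquad|D^j(q-1)|\le C_jn^{-1}\kappa^{j+2}.
\end{equation}

\emph{Derivatives of the amplitude.} Apply $\partial^\alpha$, with $|\alpha|=j$, to~\eqref{EqAmp}. The term with no derivative on $q_k$ is at most $[g_{\ell+1}]_j$. In a term with $\partial^{\alpha'}q_k$, where $|\alpha'|=i\ge1$, we replace the argument $x+\delta_k$ by $x$ and estimate the error. This bounds the term by
\[
|\partial^{\alpha'}q|\,[g_{\ell+1}]_{j-i}+\frac{d\operatorname{diam}(\BB)}\ell\sum_k|\partial^{\alpha'}q_k|\,[g_{\ell+1}]_{j-i+1}.
\]
Counted with multiplicity, there are $j$ terms with $i=1$. By~\eqref{Eqq} and the choice of $K$,
\[
[g_\ell]_j\le\Bigl(1+\frac{Kj}\ell\Bigr)[g_{\ell+1}]_j+\frac{C_j}\ell\sum_{i=1}^j\kappa^{3i}[g_{\ell+1}]_{j-i}.
\]
Induction on $j$ gives
\begin{equation}\label{EqDer}
[g_\ell]_j\le C_j\kappa^{3j}(n/\ell)^{Kj}\le C_j\kappa^{4j}=C_jn^{j/5}.
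\end{equation}
The interpolation inequality $[g]_1\le C_j(a^{-1}[g]_0+a^{j-1}[g]_j)$, with $a=n^{-1/4}$ and $j$ large, yields $[g_\ell]_1\le C_M(n^{1/4}[g_\ell]_0+n^{-M})$ for every $M$.

\emph{Damping.} Rewrite~\eqref{EqAmp} as
\[
g_\ell(x)=q\sum_kp_k\,g_{\ell+1}(x+\delta_k)+\sum_k(q_k-qp_k)\bigl(g_{\ell+1}(x+\delta_k)-g_{\ell+1}(x)\bigr).
\]
Since $|q_k-qp_k|\le Cn^{-1/2}\kappa$, we get
\begin{equation}\label{EqDamp}
|g_\ell(x)|\le\Bigl(|q(x)|+\frac{C_Mn^{-1/5}}\ell\Bigr)[g_{\ell+1}]_0+C_Mn^{-M}.
\end{equation}
The phases $\omega_k$ tend to zero, and $|q|^2=\sum_{k,k'}p_kp_{k'}\cos(\omega_k-\omega_{k'})$. The $p_k$ are bounded below, and the differences $a_k-a_{k'}$ span $\R^d$. So~\eqref{EqPhase} shows that
\begin{equation}\label{EqImp}
|\nabla\Phi_{\ell+1}(x+\delta_*)|\ge c|\xi|\qquad\Longrightarrow\qquad|q(x)|\le1-c'|\xi|^2/\ell^2 .
\end{equation}
The gradient here is the frequency at $x+\delta_*$ that the flow carries to $(\psi_\ell(x),\xi)$.

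In case (i), the hypothesis of~\eqref{EqImp} holds for all $x\in\BB$ and $\ell\ge n/2$. Over this range $\sum|\xi|^2/\ell^2\ge cn^{2\varepsilon}$. As $[g_\ell]_0\le[g_{\ell+1}]_0$ for every $\ell$, iteration of~\eqref{EqDamp} shows that $[g_{\ell_0}]_0$ is negligible.

In case (ii), choose a compact neighbourhood $G$ of $\supp g$ such that $G\times\Xi$ misses $\cN$. If $\psi_\ell(x)\in G$, the hypothesis of~\eqref{EqImp} holds by Lemma~\ref{LemGeo}(b). If $\psi_\ell(x)\notin G$, run the chain with kernels $P_{\ell'}$ from $X_\ell=x$. The increments of $\psi_{\ell'}(X_{\ell'})$ are $O(\kappa/n)$, with conditional means $O(\kappa^2/n^2)$. By Azuma's inequality the event $X_n\in\supp g$ has negligible probability, so $g_\ell(x)$ is negligible. Thus, for all $\ell\ge\ell_0$,
\[
[g_\ell]_0\le\Bigl(1-\frac{c|\xi|^2}{\ell^2}+\frac{C_Mn^{-1/5}}\ell\Bigr)[g_{\ell+1}]_0+C_Mn^{-M}.
\]
Now $\sum_{\ell_0\le\ell<n}|\xi|^2/\ell^2\ge cn^\varepsilon$, and again $[g_{\ell_0}]_0$ is negligible. By~\eqref{EqFwd}, this proves the lemma when $N\le\ell_0$.

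\emph{Spread starts with $N>\ell_0$.} By~\eqref{EqFwd} and Poisson summation, it remains to estimate
\[
\sum_{j\in\Z^d}\int\rho\,g_N\,e^{i(\Phi_N(x)-2\pi Nj\cdot x)}\,dx .
\]
Gronwall's inequality gives $n^{1/2}/\kappa\le|\nabla\Phi_N|\le3n^{1/2}\kappa=o(N)$. So the gradient of the phase has size at least $c(n^{1/2}/\kappa+N|j|)$, and its $i$th derivatives are at most $C_i\kappa^{3i}$ times this size. By~\eqref{EqDer}, each integration by parts gains a factor $\kappa^4/(n^{1/2}/\kappa+N|j|)\le n^{-1/4}$. Hence the sum is negligible.
\end{proof}

We now discard the high frequencies. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and let $\chi_n$ be the Fourier multiplier $\chi(\xi/\Omega_n)$. Let $\zeta_0\in C_c^\infty(\inte\BB)$ equal $1$ near $\conv\{a_k\}$. Put $\nu_n=\zeta_0\,\chi_n\mu_n$.

Since the kernel of $\chi_n$ decays rapidly, $\nu_n-\chi_n\mu_n$ is negligible in every $H^u$. Also $\langle\nu_n-\mu_n,f\rangle$ is negligible for smooth $f$. For a spread start, Poisson summation shows that $\nu_N-\rho$ is negligible in every $H^u$.

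\begin{lemma}\label{LemNu}
\textup{(a)} For $u\ge0$ and $s>d/2$, each seminorm of $\nu_n$ in $\cX^{u,s}$ is $O\bigl(n^{(1/2-\varepsilon)(u+d/2)}\bigr)$.

\textup{(b)} There are differential operators $L_j$ of order at most $j$, with $L_1=L$, such that for all $u$ and $M$, and all sufficiently large $J$,
\[
\Bigl\|\nu_{n+1}-\nu_n-\sum_{j=1}^Jn^{-j}L_j\nu_n\Bigr\|_u=O(n^{-M}).
\]
\end{lemma}
\begin{proof}
We first show that $[\chi_n,g]\,\partial^\alpha\mu_n$ is negligible in every $H^u$, for $g\in C_c^\infty$. Up to a constant, its Fourier transform is
\[
\int\bigl(\chi(\xi/\Omega_n)-\chi(\xi'/\Omega_n)\bigr)\,\hat g(\xi-\xi')\,(i\xi')^\alpha\hat\mu_n(\xi')\,d\xi' .
\]
For $\Omega_n/2\le|\xi'|\le3\Omega_n$ we use Lemma~\ref{LemFourier}(i). For other $\xi'$ the bracket vanishes unless $|\xi-\xi'|\ge c(\Omega_n+|\xi|+|\xi'|)$, and we use the decay of $\hat g$.

(a) The norms $\|\nu_n\|_{-s}$ are bounded. Any other seminorm is controlled by this norm and by finitely many norms $\|\langle\xi\rangle^u\widehat{g\nu_n}\|_{L^2(\Xi)}$, with $g$ and $\Xi$ as in Lemma~\ref{LemFourier}(ii). Note that $\cN$ is symmetric under $\xi\mapsto-\xi$. We may replace $g\nu_n$ by $\chi_n(g\mu_n)$. The Fourier transform of the latter is bounded, vanishes for $|\xi|\ge2\Omega_n$, and is negligible on $\Xi$ for $|\xi|\ge n^{1/2-\varepsilon}$. This gives (a).

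(b) Expanding in $1/n$ gives $P_nf=f+\sum_{j\le J}n^{-j}L_j^{\mathsf T}f+O(n^{-J-1}\|f\|_{C^{J+1}})$ on $\BB$. Here $L_j^{\mathsf T}$ has order at most $j$, and $L_1^{\mathsf T}=V\cdot\nabla$. By~\eqref{EqFwd}, the Fourier transform of $\mu_{n+1}-\mu_n-\sum_jn^{-j}L_j\mu_n$ is $O((\langle\xi\rangle/n)^{J+1})$. After we apply $\chi_n$, the $H^u$ norm is $O(\Omega_n^{u+d/2}(\Omega_n/n)^{J+1})$. We commute $\chi_n$ with the $L_j$ by the first paragraph. We replace $\chi_n\mu_{n+1}$ by $\chi_{n+1}\mu_{n+1}$ by Lemma~\ref{LemFourier}(i).
\end{proof}

\subsection{Continuation of the Dirichlet series}
Put
\[
M(z)=\sum_{n\ge N}\Bigl(\frac nN\Bigr)^{-z}\frac{\nu_n}n .
\]
For smooth $f$, the function $\langle M(z),f\rangle$ differs from $N^z\sum_{n\ge N}n^{-z-1}\langle\mu_n,f\rangle$ by an entire function. We call $\cO=\R^d\setminus G$ \emph{admissible} if $G\subset\BB$ is compact, possibly empty, and $\varphi_t(G)\subset\inte G$ for $t>0$.

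\begin{prop}\label{PropM}
\textup{(a)} The function $M$ continues meromorphically to $\mathbb C$. For admissible $\cO$, the poles of $M|_\cO$ lie in $\Res(\cO)-\N_0$.

\textup{(b)} If the urn is $\beta$-regular, then $\langle M(z),f\rangle$ grows at most polynomially as $|\im z|\to\infty$, in each closed vertical strip of $\re z>-\beta$.

\textup{(c)} For a spread start, $M(z)=R(z)\rho+O(1/N)$, locally uniformly outside $\Res-\N_0$.
\end{prop}
\begin{proof}
Write $(1-1/n)^{-z}=1+\sum_{j\ge1}c_j(z)n^{-j}$, where the $c_j$ are polynomials and $c_1(z)=z$. Multiply the relation in Lemma~\ref{LemNu}(b) by $(n/N)^{-z}$ and sum by parts. This gives an expression for $(z-L)M(z)$, and hence, for large $\re z$,
\begin{equation}\label{EqFun}
M(z)=R(z)\Bigl[\Bigl(1-\frac1N\Bigr)^{-z}\nu_N+\sum_{j=1}^{J-1}N^{-j}\bigl(L_{j+1}-c_{j+1}(z)\bigr)M(z+j)+E(z)\Bigr].
\end{equation}
The term $E$ collects the two Taylor remainders. Fix $u$ and $\beta$, and note that $\|\nu_n\|_u\le C\Omega_n^{u+d/2}$. For large $J$, the function $E$ is therefore holomorphic in $\re z>-\beta$ with values in $H^u$. In vertical strips $\|E(z)\|_u\le C\langle z\rangle^{J+1}/N$.

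Take $u_0$ from Proposition~\ref{PropR}. We prove the following assertion for all $i\in\N_0$, by downward induction.
\begin{quote}
$(\mathrm A_i)$ For some $s$, the function $M$ is meromorphic in $\re z>i-\beta$ with values in $\cX^{u_0+2i,s}$.
\end{quote}
Because $\varepsilon>0$, all large $i$ satisfy
\begin{equation}\label{EqGain}
(\tfrac12-\varepsilon)(u_0+2i+d/2)\le i-\beta-1 .
\end{equation}
For these $i$ the series converges, by Lemma~\ref{LemNu}(a). Now assume $(\mathrm A_{i+j})$ for all $j\ge1$. For $\re z>i-\beta$, the term $L_{j+1}M(z+j)$ has regularity index $u_0+2i+2j-(j+1)\ge u_0+2i$. So the bracket in~\eqref{EqFun} is meromorphic with values in $\cX^{u_0+2i,s}$ for some $s$. Proposition~\ref{PropR} gives $(\mathrm A_i)$. As $\beta$ is arbitrary, $M$ is meromorphic in $\mathbb C$.

The remaining claims pass through the same induction. For (a), let $z_0\notin\Res(\cO)-\N_0$. By the induction hypothesis, the polar part of the bracket at $z_0$ is supported in $G$. The operator $R(z)$ preserves this property for large $\re z$, and hence for all $z$. The image of the regular part is holomorphic at $z_0$ on $\cO$, by Proposition~\ref{PropR}. For (b), each operation in~\eqref{EqFun} preserves polynomial growth.

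For (c), we claim that $M(z)=O(N^{i-1})$ in the space of $(\mathrm A_i)$, for $i\ge1$. For large $i$ this follows from~\eqref{EqGain}. If it holds for all $i+j$ with $j\ge1$, then~\eqref{EqFun} gives
\[
M(z)=R(z)\rho+O(1/N)+\sum_jO(N^{-j}N^{i+j-1})=R(z)\rho+O(N^{i-1}).
\]
For $i\ge1$ this is the claim, and for $i=0$ it is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Expand $f(U_n/n)=f(X_n+U_0/n)$ in powers of $1/n$. In any right half-plane, $D_f$ becomes a holomorphic function plus a finite sum of series $\sum_nn^{-z-j-1}\E[f_j(X_n)]$. So (a) follows from Proposition~\ref{PropM}(a).

Let $\lambda\in\Res$. Then $\langle R(z)\rho,f\rangle$ has a pole at $\lambda$ for some $\rho$ supported near $\Gamma$ and some $f$. We can take $f$ to be a polynomial, since the Laurent coefficients are compactly supported distributions. Integrate Proposition~\ref{PropM}(c) against powers of $z-\lambda$ around a small circle. For every large $N$ we find that $\langle M(z),f\rangle$ has a pole at $\lambda$. Hence, for some $y\in\supp\rho\cap\Z^d/N$, so does
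\begin{equation}\label{EqStart}
\sum_{n\ge N}n^{-z-1}\,\E[f(X_n)\mid X_N=y].
\end{equation}
Let $U'$ be the urn with $U'_0=U_0+Ny$, and write $n=n'+N$. Then $X_n=(U'_{n'}-U_0)/(n'+N)$. Expand the summand in powers of $1/n'$. Up to a function holomorphic near $\lambda$, the series~\eqref{EqStart} becomes a finite sum of series $D_{f'}(z+j)$ of the urn $U'$, with monomials $f'$ and with coefficients polynomial in $z$. One of these has a pole at $z=\lambda$.
\end{proof}

\subsection{Asymptotic expansions}
Two more steps are needed for Theorem~\ref{ThmExp}: we pass from poles to asymptotics, and we compute the resonances.

\begin{lemma}\label{LemTaub}
If the urn is $\beta$-regular, there are polynomials $Q_\lambda$ such that, for every $\delta>0$,
\[
\E[f(U_n/n)]=\sum_\lambda n^\lambda Q_\lambda(\log n)+O(n^{-\beta+\delta}).
\]
The sum is over the poles of $D_f$ in $\re z>-\beta$.
\end{lemma}
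\begin{proof}
The Dirichlet series of $n^\lambda\log^jn$ is $(-1)^j\zeta^{(j)}(z+1-\lambda)$. Subtracting finitely many such terms, we obtain a sequence $e_n$ whose series is holomorphic in $\re z>-\beta$. By Proposition~\ref{PropM}(b), this series is $O(\langle z\rangle^p)$ for $-\beta+\delta\le\re z\le1$, with some integer $p$. By~\eqref{EqDiff}, $\Delta^ie_n=O(n^{1-i})$.

We may assume that $\delta$ is small. Let $a=n^{-\delta/(p+3)}$. Choose $w_0\in C_c^\infty(-1,1)$ with integral one and with vanishing moments of orders $1,\dots,i-1$. Mellin inversion for the test function $w(t)=ta^{-1}w_0((t-1)/a)$ gives
\[
\frac1{na}\sum_je_j\,w_0\Bigl(\frac{j-n}{na}\Bigr)=\sum_j\frac{e_j}j\,w\Bigl(\frac jn\Bigr)=O\bigl(n^{-\beta+\delta}\|w\|_{C^{p+2}}\bigr)=O(n^{-\beta+2\delta}).
\]
For $|j-n|\le na$, Newton's formula writes $e_j$ as a polynomial in $j-n$ of degree less than $i$, with constant term $e_n$, plus $O(na^i)$. Riemann sums of smooth compactly supported functions have negligible error. So the left-hand side equals $e_n+O(na^i)$, and we take $i$ large.
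\end{proof}

\begin{lemma}\label{LemRes}
For a gradient-like urn and admissible $\cO$, the set $\Res(\cO)$ is the union of the $\cE(\theta)$ over the zeros $\theta\in\cO$.
\end{lemma}
\begin{proof}
We follow the strategy of~\cite{DR}. By transversality, the unstable dimension drops strictly along every orbit connecting two zeros. So there are no cycles of connections, and $W^u(\theta)$ coincides near $\theta$ with the local unstable manifold.

Choose coordinates $(y,w)$ at $\theta$ in which the local unstable and stable manifolds are $\{w=0\}$ and $\{y=0\}$. Over $\{w=0\}$ the cone $\cN$ is the conormal bundle. Indeed, conormal frequencies decay backwards in time, and the converse follows as in Proposition~\ref{PropH}. A distribution supported on $\{w=0\}$, with wave front set in $\cN$, therefore has the local form
\begin{equation}\label{EqCon}
v=\sum_{|\alpha|\le i}v_\alpha(y)\,\partial^\alpha\delta_0(w),\qquad v_\alpha\text{ smooth}.
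\end{equation}
Its \emph{leading part} is obtained by keeping the highest order $i$ present in the germ, and then the terms of lowest degree $j$ in the Taylor series of $(v_\alpha)_{|\alpha|=i}$. The operator $L$ does not raise $i$, and at fixed $i$ it does not lower $j$. On leading parts it acts as the linearized operator $v\mapsto-\operatorname{div}(DV(\theta)x\,v)$. The eigenvalues of $DV(\theta)$ are $\Lambda_1-1,\dots,\Lambda_d-1$. Putting this matrix in triangular form, we see that the eigenvalues on leading parts, over all $i$ and $j$, make up $\cE(\theta)$.

Let $\lambda\in\Res(\cO)$. The top Laurent coefficient $v\neq0$ of a suitable $R(z)g|_\cO$ satisfies $Lv=\lambda v$ on $\cO$ and $\WF(v)\subset\cN$. Its support is bounded and backward invariant, so it lies in $\Gamma$ and contains a zero in $\cO$. Choose such a zero $\theta$ of maximal unstable dimension. Near $\theta$ the support lies in $\{w=0\}$. Otherwise, backward orbits of points of the support would accumulate at a point of $W^s(\theta)\setminus\{\theta\}$. The backward limit of that point would be a zero in the support with larger unstable dimension.

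So $v$ has the form~\eqref{EqCon}. Its top-order coefficients solve a homogeneous linear differential equation along the orbits in $\{w=0\}$. These orbits approach $\theta$ exponentially fast as $t\to-\infty$. If the coefficients vanished to infinite order at $\theta$, Gronwall's inequality would make them vanish identically. Hence $v$ has a nonzero leading part, and $\lambda\in\cE(\theta)$.

Conversely, let $\theta\in\cO$ and $\lambda\in\cE(\theta)$. Multiply a corresponding eigenvector by a cutoff in $y$. This gives a $v$ that lies in $\cX^{u,s}$ for all $u$ and all large $s$. Near $\theta$, the distribution $S_tv$ has the form~\eqref{EqCon}, and its leading part is $e^{\lambda t}$ times that of $v$. We read off a nonzero coefficient by pairing with $\partial^{\alpha'}\delta_0(y)\,w^\alpha\chi(w/a)$, for a small $a$. The wave front set of this distribution is conormal to $\{y=0\}$, so it misses the closed cone $\cN$. The pairing is thus continuous on $\cX^{u,s}$ for large $u$, and it depends only on the restriction to $\cO$. On $R(z)v$ it gives a nonzero multiple of $1/(z-\lambda)$. By Proposition~\ref{PropR}, $\lambda\in\Res(\cO)$.
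\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExp}]
By Proposition~\ref{PropR} the urn is $\beta$-regular for every $\beta$. Apply Lemma~\ref{LemTaub}, Theorem~\ref{ThmMain}(a), and Lemma~\ref{LemRes} with $\cO=\R^d$.
\end{proof}

\section{Limit theorems}\label{SecLim}
\subsection{Convergence in distribution}
When the mean field has a limit cycle or a chaotic attractor, $U_n/n$ need not converge almost surely. The resonances decide whether its law converges.

\begin{theorem}\label{ThmLaw}
For a hyperbolic urn, $U_n/n$ converges in distribution for every initial composition if and only if $0$ is the only resonance on the imaginary axis. If the mean field mixes at a rate $\beta\in(0,1]$, then for smooth $f$ the error in $\E[f(U_n/n)]$ is $O(n^{-\beta+\delta})$, for every $\delta>0$.
\end{theorem}
\begin{proof}
We use Ingham's theorem~\cite{Newman}: if $e_n$ is bounded and $\sum e_nn^{-z-1}$ continues holomorphically to a neighbourhood of $\re z\ge0$, then $\sum e_n/n$ converges.

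Suppose that $0$ is the only imaginary resonance. Since $D_f$ has bounded coefficients, its pole at $0$ is at most simple. Let $b$ be the residue. By Theorem~\ref{ThmMain}(a), Ingham's theorem applies to $e_n=\E[f(U_n/n)]-b$. As $\Delta e_n=O(1/n)$, convergence of $\sum e_n/n$ forces $e_n\to0$. The vectors $U_n/n$ are bounded, so they converge in distribution.

Conversely, if $\E[f(U_n/n)]\to b$, then $D_f(z)-b\,\zeta(z+1)=o(1/\re z)$ as $\re z\downarrow0$. So $D_f$ has no pole in $\re z\ge0$ other than $0$. Theorem~\ref{ThmMain}(b) then excludes nonzero imaginary resonances. The rate follows from Proposition~\ref{PropR} and Lemma~\ref{LemTaub}.
\end{proof}

\subsection{Moments in the central limit theorem}
Let $\Theta$ be a nonempty finite set of zeros of $V$ of \emph{small index}, meaning that $\re\Lambda_i<1/2$ for all $i$. Let $G$ be a union of small trapping ellipsoids around them. The \emph{escape rate} of the mean field is
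\[
\gamma=-\limsup_{t\to\infty}\frac1t\log\vol\{x\in\cP:\varphi_t(x)\notin G\}\in[0,\infty].
\]
A change of $G$ amounts to a bounded time shift, so $\gamma$ does not depend on $G$. For the same reason, $\cP$ can be replaced by $\BB$ or by a small neighbourhood of $\Gamma$.

\begin{theorem}\label{ThmMom}
For a hyperbolic urn and every initial composition,
\[
\sup_n\E\Bigl[\Bigl(\frac{\dist(U_n,n\Theta)}{\sqrt n}\Bigr)^p\Bigr]\quad
\begin{cases}<\infty,&0<p<2\gamma,\\=\infty,&p>2\gamma.\end{cases}
\]
If the urn is gradient-like, then $\gamma$ is the minimum of $\sum_{\re\Lambda_i>1}(\Lambda_i-1)$ over the zeros outside $\Theta$, with $\min\emptyset=\infty$.
\end{theorem}
\begin{proof}
We use Landau's theorem: a Dirichlet series or Laplace transform with nonnegative coefficients is singular at its abscissa of convergence, if this is finite.

Let $\cO=\R^d\setminus G$. Let $G'$ be a union of slightly larger trapping ellipsoids, and take $f\in C_c^\infty(\cO)$ with $0\le f\le1$ and $f=1$ on $\BB\setminus G'$. Let $\rho\ge0$ be positive on $\Gamma$ and supported near it. The definition of $\gamma$ gives $\Res(\cO)\subset\{\re z\le-\gamma\}$. The volume in that definition is monotone in $t$, so $\langle R(z)\rho,f\rangle$ has abscissa $-\gamma$. If $\gamma<\infty$, it has a pole there. The formula for $\gamma$ now follows from Lemma~\ref{LemRes}.

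\emph{The case $p<2\gamma$.} By Proposition~\ref{PropM}(a) and Landau's theorem,
\begin{equation}\label{EqSum}
\sum_nn^{p/2-1}\,\P(X_n\notin G')<\infty .
\end{equation}
The eigenvalues of $DV$ at $\Theta$ have real part below $-1/2$. So, if $G'$ is small, there is a smooth $Q$, comparable to $\dist(\cdot,\Theta)^2$ on $\BB$, with $\nabla Q\cdot V\le-(1+c)Q$ on $G'$. Put $Y_n=1+nQ(X_n)$. By~\eqref{EqRec},
\[
\Delta Y_n=Q(X_n)+\nabla Q(X_n)\cdot(a_k-X_n)+O(1/n).
\]
Thus $|\Delta Y_n|\le C\sqrt{Y_n/n}$, and for $X_n\in G'$ the conditional mean is at most $(C-cY_n)/n$. For $X_n\notin G'$, the variable $Y_n$ is of order $n$. Taylor's formula gives
\[
\E[Y_{n+1}^{p/2}]\le\Bigl(1-\frac cn\Bigr)\E[Y_n^{p/2}]+\frac Cn+Cn^{p/2-1}\,\P(X_n\notin G').
\]
By~\eqref{EqSum}, $\E[Y_n^{p/2}]$ is bounded.

\emph{The case $p>2\gamma$.} As in the proof of Theorem~\ref{ThmMain}(b), for every large $N$ there is a $y\in\supp\rho\cap\Z^d/N$ for which~\eqref{EqStart} has a pole at $-\gamma$. We check that the given urn reaches $X_N=y$ with positive probability.

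By Lemma~\ref{LemRed}, at some fixed time $n_1$ it can reach a state with as many balls of each colour as we please. The point $y$ is a convex combination of the rows with weights bounded below, and the rows generate $\Z^d$. Rounding, and correcting the bounded error, we can write $Ny-n_1X_{n_1}=\sum_kn_ka_k$ with $n_k\in\N_0$ and $\sum_kn_k=N-n_1$. Order these samples evenly. The composition then stays near the segment from $U_{n_1}$ to $U_0+Ny$, within a distance that depends only on the rows. So each colour always has at least $m$ balls, and each of the draws is possible.

It follows that $\sum_nn^{b-1}\P(X_n\notin G)=\infty$ for every $b>\gamma$. A bounded $p$th moment would give $\P(X_n\notin G)=O(n^{-p/2})$, which is a contradiction.
\end{proof}

Suppose that $U_n/n$ converges almost surely to a single zero $\theta$ of small index. Then $(U_n-n\theta)/\sqrt n$ has a centred Gaussian limit, by the central limit theorem for stochastic approximation~\cite{Zhang}; see~\cite{LMS} for balanced urns.

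\begin{coroll}
For a hyperbolic urn in this situation, the absolute moments of order $p<2\gamma$ converge to the Gaussian ones, and those of order $p>2\gamma$ are unbounded. All moments converge if and only if $\theta$ attracts the whole of $\cP$ under the mean field.
\end{coroll}
\begin{proof}
The first claim follows from Theorem~\ref{ThmMom} by uniform integrability. If $\theta$ attracts $\cP$, then $\gamma=\infty$. Otherwise some orbit stays away from $\theta$. The points within $ce^{-Kt}$ of its starting point do so until time $t$, whence $\gamma\le dK$.
\end{proof}

\begin{example}
In Example~\ref{ExMaj} both sinks have small index, and $\gamma=5/16$. The normalized distance to the nearer sink has unbounded moments of every order $p>5/8$, including the first. For three colours, apply Example~\ref{ExBern} to a gradient-like planar field with one source, one saddle with unstable index in $(1,2)$, and one sink of small index. Then $0<\gamma<1$. By~\eqref{EqSum} the urn visits the basin of the sink at arbitrarily late times, and so it converges there almost surely. It obeys a central limit theorem at scale $\sqrt n$, but its variance is not $O(n)$.
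\end{example}

\section{Conclusion and Outlook}
\subsection{Summary}
For hyperbolic urns with multiple drawings, the resonances of the mean field do the work that the eigenvalues of the replacement matrix do for affine urns. Table~\ref{Tab} collects the results. The set $\Res$ does not depend on the sampling scheme or on the initial composition.

\begin{table}[!htb]
\begin{tabular}{|l|l|l|}
\hline
Mean field & Resonances & Result for the moments\\
\hline
affine or quadratic, $d=1$ & $-(1-\Lambda)\N_0$ & complete expansion\\
\hline
gradient-like & $\bigcup_\theta\cE(\theta)$ & complete expansion\\
\hline
hyperbolic & poles of~\eqref{EqLap} & meromorphic Dirichlet series\\
\hline
\end{tabular}
\bigskip
\caption{The exponents of $\E[f(U_n/n)]$ lie in $\Res-\N_0$.}
\label{Tab}
\end{table}

\subsection{Cycles, chaos and degenerate urns}
For limit cycles and chaotic attractors we have located the poles, but we do not claim a complete pointwise expansion. A vertical strip may then contain infinitely many resonances, and summing their contributions needs further bounds on the resolvent. Reducible urns, zeros with an index of real part one, and nontransversal connections are not covered. Finally, the coefficients $Q_\lambda$ depend on the early draws, and we have no closed form for them outside the affine class.

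\end{document}
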